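\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\CG}{\mathfrak{C}}
\newcommand{\DG}{\mathfrak{D}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\VG}{\mathfrak{V}}
\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\kalg}{\Bbbk^{\mathrm{alg}}}
\newcommand{\XX}{\overline{X}}
\newcommand{\YY}{\overline{Y}}
\newcommand{\GG}{\widehat{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
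\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notation}{Notation}

\title[Quotients of cubic surfaces and stable rationality]{Rationality and stable rationality of quotients of cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth cubic surface over an arbitrary field and let $G$ be a nontrivial Galois-invariant group of geometric automorphisms of $X$. For every such pair we decide whether $X/G$ is rational, stably rational or retract rational. No rational point on $X$ is assumed. The quotient is rational unless $G$ is of one of three types, of orders $3$, $9$ and $4$. For the last type it is rational exactly when $X$ has a rational point. For the first two we give a criterion in terms of the fixed points of $G$ and the Galois action on a hexagon. These two types yield stably rational nonrational quotients over $\Q$.
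\end{abstract}

\maketitle

\section{Introduction}

Let $\ka$ be a field and let $X$ be a smooth cubic surface over $\ka$. The surface $X$ is often not $\ka$-rational, but its quotients usually are. Trepalin proved the following theorem.

\begin{theorem}[\cite{Tr16}]
\label{old}
Assume that $\operatorname{char}\ka=0$ and $X(\ka)\ne\varnothing$. If $G\subset\Aut_{\ka}(X)$ is nontrivial and $X/G$ is not $\ka$-rational, then $G$ has order $3$ and its fixed points are isolated.
\end{theorem}

In \cite{Tr19} it is enough that $X/G$ has a smooth $\ka$-point. For the exceptional group, \cite{Tr16} gives restrictions on the Galois action and examples of both rational and nonrational quotients, but no criterion.

In this paper we give a necessary and sufficient condition for each pair $(X,G)$, for stable and retract rationality as well as for rationality. The field is arbitrary, and $X$ may have no $\ka$-points. Moreover, the elements of $G$ need not be defined over $\ka$. We only ask that $G$ be a Galois-invariant subgroup of $\Aut(\XX)$, where $\XX$ is the surface over the separable closure. Equivalently, $G$ is any subgroup scheme of the automorphism scheme of $X$. In this generality two new exceptional groups appear.

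We use the ATLAS names for conjugacy classes in the Weyl group $W(E_6)$ (see Theorem~\ref{classes}). In characteristic different from $2$ and $3$, automorphisms of classes 2B, 3A and 3D are given by $\diag(1,1,-1,-1)$, $\diag(1,1,1,\omega)$ and $\diag(1,1,\omega,\omega^2)$ respectively, where $\omega$ is a primitive cube root of unity. Our main results are the following two theorems.

\begin{theorem}
\label{main}
Let $\ka$ be any field, $X$ be a smooth cubic surface over $\ka$ and $G$ be a nontrivial Galois-invariant subgroup of $\Aut(\XX)$. Then $X/G$ is $\ka$-rational unless $G$ is of one of the following types:
\begin{enumerate}
\item[(I)] $G$ has order $3$ and is generated by an element of class {\rm 3D};
\item[(II)] $G$ has order $9$ and contains no element of class {\rm 3A};
\item[(III)] $\operatorname{char}\ka\ne2$ and $G$ is a Klein four-group whose involutions are all of class {\rm 2B}.
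\end{enumerate}
For type {\rm III} the quotient is $\ka$-rational if $X(\ka)\neq\varnothing$, and has no smooth $\ka$-points otherwise.
\end{theorem}

For types I and II, the orthogonal complement $\Lambda$ of $K_X$ in $\Pic(\XX)^G$ is the root lattice $A_2$. Let $\Delta$ be the image of the Galois group in $\Aut(\Lambda)$, which is dihedral of order $12$. Let $\Sigma\subset\Lambda$ be the set of vectors of square $-2$ for type I, and of square $-6$ for type II. In both cases $\Sigma$ is the vertex set of a regular hexagon.

\begin{theorem}
\label{crit}
Let $G$ be of type {\rm I} or {\rm II}. Then $X/G$ is $\ka$-unirational, and the following holds.
\begin{enumerate}
\item Suppose that $G$ is of type {\rm II}, or is of type {\rm I} and fixes a $\ka$-point of $X$.
\begin{enumerate}
\item If $-1\in\Delta$, then $X/G$ is not retract $\ka$-rational.
\item If $-1\notin\Delta$ and $\Delta$ is not transitive on $\Sigma$, then $X/G$ is $\ka$-rational.
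\item If $-1\notin\Delta$ and $\Delta$ is transitive on $\Sigma$, then $X/G$ is stably $\ka$-rational but not $\ka$-rational.
\end{enumerate}
\item Suppose that $G$ is of type {\rm I} and fixes no $\ka$-point of $X$. Then $X/G$ is $\ka$-rational if $\Lambda^{\Delta}\neq0$, and is not retract $\ka$-rational otherwise.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor}
In the setting of Theorem \ref{main}, if $X/G$ is retract $\ka$-rational then it is stably $\ka$-rational. If $G\subset\Aut_{\ka}(X)$ and $G$ is not of type {\rm I}, then $X/G$ is $\ka$-rational.
\end{corollary}

All three types give nonrational quotients over $\Q$. For instance, the $\Q$-rational surface $x_1x_2(x_1+x_2)=2xy(x+y)$ has a quotient by a group of order $3$ which is stably $\Q$-rational but not $\Q$-rational.

As in \cite{Tr16}, we prove Theorem \ref{main} by first dividing by a suitable normal subgroup. We work with explicit invariants rather than resolutions of quotient singularities, which lets us treat wild actions and imperfect fields. Two more ideas come from \cite{Tr16}: the cubic model of a quotient of type I, and the invariant twisted cubics through the fixed points. To prove Theorem \ref{crit} we identify $\Sigma$ with the set of components of three fibres of a conic bundle birational to $X/G$. Stable rationality then rests on the work of Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS85} and of Tschinkel and Zhang \cite{TZ26}. One implication for type III uses the recent proof of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces \cite{AS26}.

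Section 2 collects facts on rational surfaces, automorphisms of cubic surfaces and quotients of the plane. Theorem \ref{main} is proved in Section 3, and Theorem \ref{crit} and Corollary \ref{cor} in Section 4. Section 5 contains examples.

\begin{notation}
We write $p\geqslant0$ for the characteristic of $\ka$, $\kka$ for its \emph{separable} closure, $\kalg$ for its algebraic closure, and $\Gamma=\Gal(\kka/\ka)$. For a surface $Y$ we put $\YY=Y\otimes\kka$. Birational equivalence over $\ka$ is denoted by $\approx$. The symbols $\CG_n$, $\DG_{2n}$, $\SG_n$, $\AG_n$, $\VG_4$ stand for the cyclic, dihedral, symmetric, alternating and Klein groups, and $e_i$ for the elementary symmetric polynomials.

An action of $G$ on $Y$ always means that $G$ is a finite $\Gamma$-invariant subgroup of $\Aut(\YY)$. Then $\GG=G\rtimes\Gamma$ acts on $\kka(Y)$, and $\ka(Y/G)=\kka(Y)^{\GG}$. Unless another group is named, the words \emph{invariant} and \emph{normal} refer to $\GG$. Thus characteristic subgroups of $G$ are normal.
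\end{notation}

\section{Preliminaries}

\subsection{Rational surfaces}

A variety $Y$ is \emph{stably $\ka$-rational} if $Y\times\Pro^n_{\ka}$ is $\ka$-rational for some $n$. It is \emph{retract $\ka$-rational} if the identity of $Y$ is a composition of rational maps $Y\dashrightarrow\Pro^n_{\ka}\dashrightarrow Y$.

\begin{theorem}
\label{facts}
The following holds over any field $\ka$.
\begin{enumerate}
\item A del Pezzo surface of degree at least $5$ with a $\ka$-point is $\ka$-rational {\rm(see \cite{VA13})}. So is a two-dimensional torus {\rm\cite{Vos67}}.
\item A smooth cubic surface with a $\ka$-point is $\ka$-unirational {\rm\cite{Kol02}}.
\item A smooth relatively minimal conic bundle over $\Pro^1_{\ka}$ with at least four singular geometric fibres is not $\ka$-rational {\rm(see \cite{Isk96})}.
\end{enumerate}
\end{theorem}

Part (3) is stated in \cite{Isk96} for perfect fields, and the general case follows by passing to the perfect closure. We also use the Lang--Nishimura lemma without mention: a rational map to a projective variety from a variety with a smooth $\ka$-point produces a $\ka$-point.

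The next obstruction is standard. We need it also for a surface that is not smooth.

\begin{lemma}
\label{brauer}
Let $Y$ be a regular projective geometrically integral surface with a $\ka$-point and with $\Pic(\YY)$ finitely generated. If $Y$ is retract $\ka$-rational, then
\begin{equation}
\label{H1}
H^1\big(H,\Pic(\YY)\big)=0\quad\text{for all subgroups $H$ of the image of $\Gamma$ in $\Aut\Pic(\YY)$}.
\end{equation}
\end{lemma}

\begin{proof}
After a finite separable extension, $H$ is the whole image. By the Hochschild--Serre spectral sequence the group in \eqref{H1} embeds in $\Br(Y)/\Br(\ka)$. The map $\Pro^n_{\ka}\dashrightarrow Y$ is defined outside codimension $2$, so by purity \cite{Ces19} it pulls back any class in $\Br(Y)$ to a constant class. Hence the class is constant at the generic point of $Y$. Since $Y$ is regular, it is constant.
\end{proof}

For $p=0$ the following lemma is \cite[Corollary 1.2]{TZ26}. We transfer its proof to $p>0$ by specialization.

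\begin{lemma}
\label{quartic}
Let $\ka$ be infinite and let $Y$ be a $\ka$-unirational del Pezzo surface of degree $4$ satisfying \eqref{H1}. Then $Y$ is stably $\ka$-rational.
\end{lemma}

\begin{proof}
The module $\Pic(\YY)$ is stably permutation by \cite[Lemma 4.2]{TZ26}, which is a statement about subgroups of $W(D_5)$. Hence the N\'eron--Severi torus $T$ is stably $\ka$-rational, and a universal torsor $\mathcal T$ over $Y$ is birational to $Y\times T$ (see \cite[Proposition 3]{BCSS85}). In particular $\mathcal T(\ka)$ is dense. It suffices to show that $\mathcal T$ is $\ka$-rational.

The sections defining the $16$ lines span a $\Gamma$-invariant space of functions, and so give a map $\mathcal T\to\A^{16}_{\ka}$. Write $\YY$ as a blowup of five points, with lines $E_i$, $L_{ij}$, $Q$. Let $l_{ij}$ and $q$ be the equations of the plane images of $L_{ij}$ and $Q$. Over $\kka$ the map identifies $\mathcal T$ birationally with the image $\mathcal U$ of the immersion
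$$
\mathbb G_m^5\times\A^3\to\A^{16},\qquad (x,v)\mapsto\left(x_i,\ \frac{l_{ij}(v)}{x_ix_j},\ \frac{q(v)}{x_1\cdots x_5}\right).
$$
It is enough to show that over $\kalg$ the projection $\mathcal U\to\A^{16}/T_P\,\mathcal U$ is birational for general $P\in\mathcal U$. In characteristic zero this is proved in \cite[Theorem 2.4 and Lemma 3.2]{TZ26}. Let $p>0$.

We first find points with $T_P\,\mathcal U\cap T_{P'}\,\mathcal U=0$. Put $D=E_1+E_2-Q-L_{12}$, and let $\lambda(t)\in T$ multiply the coordinate of each line $E$ by $t^{D\cdot E}$. Write $\A^{16}=V_-\oplus V_+$ according to the sign of $D\cdot E$. The negative lines are $E_1$, $E_2$ and the six lines disjoint from both. Their coordinates are local coordinates on $\mathcal U$, by the formula above. The positive lines are $Q$, $L_{12}$ and the six lines disjoint from both. Using another blowdown, we see that they too give local coordinates at a general point. So a general tangent space is the graph of an isomorphism $V_-\to V_+$. Its translates by $\lambda(t)$ and $\lambda(t^{-1})$ tend to $V_-$ and $V_+$ as $t\to0$, and hence are transversal for general $t$.

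Now lift the five points to the Witt ring of $\kalg$, and define $\mathcal U$ over this ring by the same formula. Let $\mathcal N$ be the total space of its normal bundle, and consider
$$
\mathcal U\times\mathcal U\to\mathcal N,\qquad (P,P')\mapsto(P,\ P'\bmod T_P\,\mathcal U).
$$
This map is birational on the generic fibres, and we have just shown that it is dominant on the special fibres. The local rings at the generic points of the two special fibres are discrete valuation rings with the same fraction field, and one dominates the other. They are therefore equal, so the map is birational on the special fibres.
\end{proof}

\subsection{Groups}

The $27$ lines on a smooth cubic surface are defined over $\kka$. So are all geometric isomorphisms between such surfaces, since they have no vector fields. We label the lines $E_i$, $L_{ij}$, $Q_i$ as usual, so that $\SG_6\subset W(E_6)$ permutes the indices. The group $\Aut(\XX)$ acts linearly on the space $V=H^0(\XX,-K_X)$ of linear forms.

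\begin{theorem}[see \cite{DD19}]
\label{classes}
The group $\Aut(\XX)$ embeds in $W(E_6)$, which has order $2^7\cdot3^4\cdot5$. An automorphism of order $2$ or $3$ belongs to one of the following classes, where the trace is taken on $K_X^{\perp}$.
\begin{center}
\upshape\small
\begin{tabular}{|c|c|c|l|}
\hline
Class & In $\SG_6$ & Trace & Action \\
\hline
2A & & $-2$ & reflection, deck map of the projection from an Eckardt point\\
2B & $(12)(34)$ & $2$ & not a reflection \\
3A & & $-3$ & deck map of the projection from a point outside $X$ \\
3C & $(123)$ & $3$ & $\diag(1,1,\omega,\omega)$; occurs only for $p\ne3$\\
3D & $(123)(456)$ & $0$ & $\diag(1,1,\omega,\omega^2)$ if $p\ne3$\\
\hline
\end{tabular}
\end{center}
For $p=5$ there are no automorphisms of order $5$. For $p\neq5$ exactly one surface $\XX$ has such an automorphism. Its automorphism group is $\SG_5$ if $p\ne2$. If $p=2$ it is the Fermat surface, with group $\mathrm{PSU}_4(2)$.
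\end{theorem}

\begin{remark}
\label{axis}
An involution of class 2A preserves exactly three lines, those through its Eckardt point. It preserves every plane through this point. Among the seven lines preserved by $(12)(34)$ only $L_{56}$ meets all the others, and we call it the \emph{axis}. The involution preserves the five tritangent planes through its axis, and hence every plane through the axis. The normalizers in $W(E_6)$ of cyclic groups of classes 2A and 3A have orders $2^7\cdot3^2$ and $2^4\cdot3^4$, so they are solvable.
\end{remark}

\subsection{Quotients}

For $p=0$ and $G\subset\mathrm{PGL}_3(\ka)$ the quotient $\Pro^2_{\ka}/G$ is $\ka$-rational by \cite{Tr14}. We need several statements of this kind in our setting.

\begin{lemma}
\label{ruled}
Let $\GG$ act on $L=\kka(x,y)$ preserving $M=\kka(x)$. Assume that $M^{\Gamma}$ is $\ka$-rational and that the curve $\Pro^1_M$ with function field $L$ has an invariant divisor of odd degree. Then $L^{\GG}$ is $\ka$-rational.
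\end{lemma}

\begin{proof}
The field $M^{\GG}$ is $\ka$-rational by L\"uroth's theorem. Let $G_0\subset G$ be the kernel of the action on $M$. The curve $\Pro^1_M/G_0$ descends to a conic over $M^{\GG}$ with function field $L^{\GG}$. The direct image of the divisor also descends. So the conic has a divisor of odd degree and is a projective line.
\end{proof}

\begin{corollary}
\label{point}
If $G$ acts on a form $S$ of $\Pro^2_{\ka}$ with an invariant point, then $S/G$ is $\ka$-rational.
\end{corollary}

\begin{proof}
Project from the point. The exceptional curve is an invariant section and is isomorphic to $\Pro^1_{\ka}$.
\end{proof}

\begin{lemma}
\label{affine}
If $G$ is solvable and $\GG$ acts on $\kka[x,y]$, then $\kka(x,y)^{\GG}$ is $\ka$-rational. In particular this applies to actions on $\Pro^2_{\ka}$ with an invariant line.
\end{lemma}

\begin{proof}
We use induction on $|G|$. The group $\Aut(\A^2_{\kka})$ is the amalgam of its affine and triangular subgroups \cite{vdK53}. The group $\GG$ acts on the associated tree with finite orbits and without inversions, so it fixes a vertex. Thus in suitable coordinates it acts by semilinear triangular maps or by semilinear affine maps. In the triangular case Lemma \ref{ruled} applies to the section at infinity.

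Consider the affine case. If the subgroup $N$ of translations in $G$ is nontrivial, then $\A^2_{\kka}/N\cong\A^2_{\kka}$, by repeated use of $(x,y)\mapsto(x^p-x,y)$, and we pass to $G/N$. If $G$ is trivial, there is an invariant point by Hilbert's Theorem 90. Otherwise take a nontrivial normal elementary abelian subgroup $A\subset G$. If $A$ is a $p$-group, its linear part is nontrivial and unipotent, so it fixes exactly one point at infinity. If not, the fixed locus of $A$ in $\A^2_{\kka}$ is a point or a line. In each case the projective closure has an invariant point, and Corollary \ref{point} applies.
\end{proof}

\begin{lemma}
\label{hesse}
Let $p\ne3$ and let $G$ act on $\Pro^2_{\ka}$ with an invariant smooth cubic curve $C$. Then $\Pro^2_{\ka}/G$ is $\ka$-rational.
\end{lemma}

\begin{proof}
Let $T\cong\CG_3^2$ be generated by $\diag(1,\omega,\omega^2)$ and a cyclic permutation of coordinates. First suppose that $G$ has a normal subgroup conjugate to $T$, say $T$ itself. The Hesse pencil is the only pencil of cubics each of which is preserved by $T$, so it is invariant. The group $T$ is simply transitive on the nine base points, and acts on the generic member by translations by $3$-torsion points (see \cite{AD09}). Thus the stabilizer $\GG_o$ of a base point $o$ is isomorphic to $\GG/T$. Multiplication by $3$ on the generic member, with origin $o$, gives a $\GG_o$-equivariant isomorphism $\kka(\Pro^2)\cong\kka(\Pro^2)^T$. Now apply Corollary \ref{point} to $\GG_o$.

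In general, take $C$ in Hesse form. Then $G/(G\cap T)$ embeds in $\mathrm{SL}_2(\F_3)$ by its action on $T$, and we may assume $|G\cap T|\leqslant3$.

Let $|G|$ be even. If $G\cap T$ is trivial, then $G$ has a unique involution, and its centre is an invariant point. If $|G\cap T|=3$, then $G/(G\cap T)$ stabilizes a line in $\F_3^2$. So it is cyclic, and it contains $-1$. Hence $G$ acts on the three fixed points of $G\cap T$ through one transposition, and the third point is invariant.

Let $|G|$ be odd. Then $|G|$ divides $9$, so $G$ is conjugate to $T$ or is diagonalizable. If it is diagonalizable with two eigenspaces, there is an invariant point. If there are three eigenspaces, the complement of the coordinate triangle is a $\ka$-torus containing $G$, and its quotient by $G$ is again a two-dimensional torus.
\end{proof}

\section{Del Pezzo surface of degree $3$}

In this section we prove Theorem \ref{main}. We begin with class 3D, for which we use the classical Cayley--Salmon equation.

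\begin{lemma}
\label{normalform}
Let $N\subset G$ be a normal subgroup of order $3$ and class {\rm 3D}. Then $\XX$ can be given in $\Pro^4_{\kka}$ by
\begin{equation}
\label{CS}
x_1x_2x_3=R(x,y),\qquad x_1+x_2+x_3=m(x,y),
\end{equation}
where $R$ and $m$ are forms over $\ka$ and $R$ has no multiple factors. The group $\GG$ permutes the $x_i$, preserves $U=\langle x,y\rangle$, and fixes $R$ and $m$. The groups $\Gamma$ and $N$ fix $x$ and $y$, and $N$ permutes the $x_i$ cyclically. If $p=3$ then $m\ne0$.
\end{lemma}

\begin{proof}
Let $g=(123)(456)$ generate $N$. The nine lines $L_{ij}$, $i\leqslant3<j$, form three $N$-orbits, each lying in a plane $y_j=0$. They split in exactly one other way into three coplanar triples. These lie in planes $x_i=0$, where $x_{i+1}=gx_i$. After scaling, $\XX$ has equation $x_1x_2x_3=y_1y_2y_3$.

The eigenvalues of $g$ on the $y_j$ are cube roots of unity with product $1$, so they are equal or pairwise distinct. In the second case the fourth eigenvalue on $V$ equals, say, that of $y_3$. Then $g$ fixes the line $y_1=y_2=0$ pointwise. At a point of this line with $x_1=0$ all $x_i$ vanish, so $\XX$ is singular. Hence the eigenvalues are equal. Rescale $g$, and the $x_i$ accordingly, so that $g$ fixes each $y_j$.

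The element $g$ fixes no plane pointwise, because $E_1\cap gE_1=\varnothing$. So $U=V^g$ has dimension $2$. It is spanned by the $y_j$ and contains $m=x_1+x_2+x_3$. As $\XX$ is not a cone, $U$ and the $x_i$ span $V$. This gives \eqref{CS}.

An element of $\GG$ conjugates the linear map $g$ to $g^{\pm1}$, so it permutes the $x_i$ up to a common factor. Dividing by this factor gives the required action on $V$. Finally choose a $\Gamma$-invariant basis of $U$.

If $p=3$, the relation $xR_x+yR_y=0$ shows that $R_x$ and $R_y$ have a common zero. For $m=0$ this gives a singular point with $x_1=x_2=x_3$.
\end{proof}

\begin{lemma}
\label{formula}
Let $S$ be an integral surface \eqref{CS}, possibly singular, with an action as in Lemma \ref{normalform}.
\begin{enumerate}
\item Let $p\neq3$ and put $P=m^3-27R$. Then $S/N$ is equivariantly birational to the cubic surface
\begin{equation}
\label{dual}
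Z_1Z_2Z_3=P(x,y),\qquad Z_1+Z_2+Z_3=3m(x,y),
\end{equation}
on which $\GG$ permutes $Z_1$, $Z_2$ and fixes $Z_3$. This surface is smooth if $S$ is.
\item Let $p=3$ and $m=x$. Then $(S\setminus\{m=0\})/N$ is the affine surface
\begin{equation}
\label{wild}
\delta^2=v^2-v^3-R(1,w).
\end{equation}
Here $\GG$ fixes $v$, acts on $w$ by affine maps, and multiplies $\delta$ by the sign of the permutation of the $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $z=x_1+\omega x_2+\omega^2x_3$ and $t=x_1+\omega^2x_2+\omega x_3$. Then $S$ has equation $z^3+t^3-3mzt+P=0$, and $N$ is generated by $(z,t)\mapsto(\omega z,\omega^2t)$. Take $Z_1=z^2/t$ and $Z_2=t^2/z$.

At a singular point of \eqref{CS} one has $x_1x_2=x_1x_3=x_2x_3=\lambda$ and $dR=\lambda\,dm$. Solutions with $\lambda=0$ correspond to multiple roots of $R$. Solutions with $\lambda\ne0$ have $x_i=m/3$ and give multiple roots of $P$, and each multiple root of $P$ gives a singular point with $x_i=m/3$. So $S$ is smooth if and only if neither $R$ nor $P$ has a multiple factor. For \eqref{dual} these two forms are replaced by $P$ and $729R$.

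(2) Set $m=1$. The $N$-invariant functions are generated by $w=y$, $v=e_2(x_1,x_2,x_3)$ and $\delta=\prod_{i<j}(x_i-x_j)$. Equation \eqref{wild} is the formula for the discriminant of a cubic.
\end{proof}

Next we treat normal $2$-subgroups.

\begin{lemma}
\label{line}
Suppose that $\XX$ contains an invariant line $\ell$, and that some nontrivial element of $G$ preserves every plane through $\ell$. Then $X/G$ is $\ka$-rational.
\end{lemma}

\begin{proof}
Let $X\to B=\Pro^1_{\ka}$ be the projection from $\ell$, and let $G_0\neq1$ be the kernel of the action of $G$ on $B$. The group $G_0$ acts faithfully on the components of the five singular fibres, so it is an elementary abelian $2$-group. Let $C$ be the generic fibre over $M=\kka(B)$. It is a conic in a plane containing $\ell$. For an involution $\iota\in G_0$, the map $C\to C/\langle\iota\rangle$ is the projection from the centre of $\iota$ in this plane.

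If some centre lies on $\ell$, then $C\cap\ell$ is a fibre of that projection. So its image in $C/G_0$ is an invariant $M$-point, and Lemma \ref{ruled} applies.

Otherwise $p\ne2$, since for $p=2$ every line preserved by an involution passes through its centre. Moreover, every involution in $G_0$ fixes $\ell$ pointwise. These involutions commute, so they have the same centre and $|G_0|=2$. Then $X/G_0$ is equivariantly birational to $B\times\ell$. Apply Lemma \ref{ruled} to the projection to $\ell$, with the divisor of degree $5$ on $B$ given by the singular fibres.
\end{proof}

\begin{lemma}
\label{V4odd}
Let $p\ne2$ and let $N\cong\VG_4$ be a normal subgroup of $G$ whose involutions are of class {\rm 2B}. Then $G/N$ acts faithfully on these involutions. If $3$ divides $|G|$, then $X/G$ is $\ka$-rational. If $G=N$, then $X/G$ is $\ka$-rational when $X(\ka)\ne\varnothing$ and has no smooth $\ka$-points otherwise.
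\end{lemma}

\begin{proof}
The involutions have trace $0$ on $V$, so $V$ is the regular representation of $N$. Choose an eigenbasis $x_1,x_2,x_3,t$, where $t$ has the same character as the equation of $\XX$. The equation is then
$$
x_1x_2x_3+t(a_1x_1^2+a_2x_2^2+a_3x_3^2+bt^2)=0,
$$
where all five coefficients are nonzero by smoothness. The functions $v_i=-a_itx_i^2/(x_1x_2x_3)$ are permuted by $\GG$. They define an isogeny of tori with kernel $N$, so they generate $\kka(X)^N$. This proves the first claim. They satisfy
$$
c\,v_1v_2v_3+v_1+v_2+v_3=1,\qquad c=b/(a_1a_2a_3)\in\ka^*.
$$
The closure of this surface in $(\Pro^1)^3$ can be singular only at $v_1=v_2=v_3=1/2$. This is excluded because $X$ is smooth and the isogeny is \'etale. So $X/N$ is birational to a del Pezzo surface $Y$ of degree $6$.

If $X(\ka)\neq\varnothing$, then $Y$ has a $\ka$-point and is $\ka$-rational. Conversely, suppose that $X/N$ has a smooth $\ka$-point, so that $Y$ is $\ka$-rational. If $\ka$ is finite, then $X(\ka)\ne\varnothing$ by the Chevalley--Warning theorem. If $\ka$ is infinite, the fibre over a general $\ka$-point of $Y$ is a zero-cycle of degree $4$ on $X$. A cubic surface with a point of degree prime to $3$ has a $\ka$-point \cite[Theorem 1.2]{AS26}, so again $X(\ka)\neq\varnothing$.

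If $G/N=\SG_3$, then $\ka(X/G)=\ka(e_1(v),e_2(v))$. Let $G/N=\AG_3$. The surface $Y$ is birational to the surface \eqref{CS} with $m=x$ and $R=y^2(y-x)/c$. Its quotient \eqref{dual} has a double point at $y=0$, $Z_1=Z_2=Z_3=x$. For $p=3$ its quotient \eqref{wild} has a double point at the origin. Projection from this $\ka$-point is birational.
\end{proof}

\begin{lemma}
\label{V4even}
Let $p=2$ and let $N\cong\VG_4$ be a normal subgroup of $G$. Assume that its involutions are of class {\rm 2B}, have distinct axes, and are permuted transitively by $\GG$. Then $X/G$ is $\ka$-rational.
\end{lemma}

\begin{proof}
For an involution $g\in N$, both the kernel and the image of $g-1$ on $V$ equal the space of forms vanishing on the axis. Hence $(g-1)(h-1)\neq0$ for distinct involutions $g$, $h$, and $V$ is a free $\kka[N]$-module. Let $x_1,\dots,x_4$ be the orbit of a generator. Put $t=e_1$ and
$$
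r_1=x_1x_2+x_3x_4,\qquad r_2=x_1x_3+x_2x_4,\qquad r_3=x_1x_4+x_2x_3.
$$
The $N$-invariant cubic forms are spanned by $e_3$, $t^3$ and the $tr_i$. On the chart $t=1$ one has $\sum r_i=e_2$, $\sum_{i<j} r_ir_j=e_3$ and $r_1r_2r_3=e_3^2+e_4$. So the $r_i$ generate $\kka(X)^N$, and $X/N$ is birational to a quadric
\begin{equation}
\label{quadric}
r_1r_2+r_1r_3+r_2r_3=a_1r_1+a_2r_2+a_3r_3+b.
\end{equation}
A direct expansion shows that replacing the generator $x_1$ by $\sum c_jx_j$, where $\sum c_j=1$, adds a multiple of $t^2$ to each $r_i$. Therefore $\GG$ acts by maps $r_i\mapsto r_{\pi(i)}+\mathrm{const}$.

A translation preserving \eqref{quadric} has the form $r_i\mapsto r_i+c$ with $c(c+a_1+a_2+a_3)=0$. If $G/N$ contains a nontrivial translation, the quotient by it is the affine plane with coordinates $r_1+r_2$, $r_1+r_3$, and Lemma \ref{affine} applies. Otherwise $G/N$ is a normal subgroup of a transitive subgroup of $\SG_3$, so it is trivial or contains $\AG_3$.

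The conic at infinity of \eqref{quadric} is smooth and contains the invariant triple of coordinate points. So it has a $\ka$-point, and the quadric is $\ka$-rational. This settles the case $G=N$.

Let $\AG_3\subset G/N$. After translating the $r_i$, the group $\AG_3$ permutes them, and all $a_i$ equal some $a$. Since $\GG$ preserves the fixed line of $\AG_3$, it acts by maps $r_i\mapsto r_{\pi(i)}+c$ with $c$ independent of $i$. Put $s=\sum r_i$, $z=\sum\omega^ir_i$ and $z'=\sum\omega^{2i}r_i$. The field of $\AG_3$-invariants is generated by $s$, $Z=z^2/z'$ and $Z'=z'^2/z$, and $ZZ'=s^2+as+b$. With $\lambda=Z+Z'$ and $\mu=Z+s$ this reads $\mu(\mu+\lambda)=(a+\lambda)s+b$. So the field is $\kka(\lambda,\mu)$. The group $\GG$ fixes $\lambda$ and sends $\mu$ to $\mu+c$ or $\mu+\lambda+c$. Lemma \ref{ruled} finishes the proof.
\end{proof}

\begin{proposition}
\label{two}
If $G$ has a nontrivial normal $2$-subgroup, then $X/G$ is $\ka$-rational, unless $G$ is of type {\rm III} and $X(\ka)=\varnothing$.
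\end{proposition}

\begin{proof}
Let $N$ be a minimal such subgroup. It is elementary abelian.

Suppose that $N$ contains exactly one element of class 2A. Then $|N|=2$, and projection from the Eckardt point gives $X/N\approx\Pro^2_{\ka}$. The tangent plane maps to an invariant line, so Lemma \ref{affine} applies by Remark \ref{axis}.

Suppose that $N$ contains several elements of class 2A. Each of them preserves the triple of lines of any other, and so preserves one line of that triple. Thus any two triples share a line. Three pairwise meeting lines on $\XX$ are coplanar, so all the triples share the same line. This line is invariant, and Lemma \ref{line} applies.

Finally let all involutions in $N$ be of class 2B. By the trace formula $(K_X^\perp)^N$ has rank $2+4/|N|$, so $|N|\leqslant4$. By minimality $\GG$ is transitive on the involutions, so their axes coincide or are distinct. In the first case use Lemma \ref{line}. In the second use Lemma \ref{V4even} if $p=2$. If $p\ne2$ use Lemma \ref{V4odd}, where by transitivity $G/N$ is trivial or contains $\AG_3$.
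\end{proof}

We pass to normal subgroups of odd order.

\begin{lemma}
\label{cyclic}
If $G$ has a normal subgroup $N$ of order $5$, or of order $3$ and class {\rm 3A}, then $X/G$ is $\ka$-rational.
\end{lemma}

\begin{proof}
Let $|N|=5$. By Theorem \ref{classes} we may assume that $\XX$ is $x^2y+y^2z+z^2t+t^2x=0$ and that $N$ is diagonal, with four distinct characters. The four monomials $u_1,\dots,u_4$ of the equation identify $\XX/N$ birationally with the plane $\sum u_i=0$. Up to a common factor $\GG$ permutes the $u_i$ cyclically. So the point $(1:-1:1:-1)$ is invariant, and Corollary \ref{point} applies.

For class 3A one has $X/N\cong\Pro^2_{\ka}$. If $p\neq3$, the branch curve is a smooth cubic, and we use Lemma \ref{hesse}. If $p=3$, then $N$ is generated by a transvection. Its fixed plane contains the centre of projection, and so maps to an invariant line. We use Lemma \ref{affine}.
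\end{proof}

\begin{lemma}
\label{fermat}
Suppose that $G$ has a normal elementary abelian $3$-subgroup $N$ containing an element of class {\rm 3C}. Then $X/G$ is $\ka$-rational unless $G$ is of type {\rm II}. For type {\rm II} the surface $\XX$ can be written as $\sum x_i^3=0$, with $G$ the group of diagonal automorphisms fixing $x_1x_2/(x_3x_4)$. In that case the functions $y_1=x_1^2/x_2$, $y_2=x_2^2/x_1$, $y_3=x_3^2/x_4$, $y_4=x_4^2/x_3$ map $X/G$ birationally onto a form $Y$ of the smooth cubic surface
\begin{equation}
\label{nine}
y_1y_2(y_1+y_2)+y_3y_4(y_3+y_4)=0,
\end{equation}
and the line $y_1+y_2=y_3+y_4=0$ is defined over $\ka$.
\end{lemma}

\begin{proof}
Here $p\neq3$. An element $g\in N$ of class 3C splits the equation of $\XX$ into two binary cubics, each of which is uniquely a sum of two cubes. So $\XX$ is $\sum x_i^3=0$, and $g$ determines the four planes $x_i=0$. Elements of order $3$ commuting with $g$ are diagonal. Hence all elements of class 3C in $N$ determine the same planes, and $\GG$ permutes the $u_i=x_i^3$ up to a common factor. Let $D\subset\CG_3^3$ be the group of diagonal elements of $G$. It is normal, and $G/D\subset\SG_4$.

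\smallskip
Let $|D|=27$. Then $X/D$ is the plane $\sum u_i=0$, which is isomorphic to $\Pro^2_{\ka}$. If $p=2$, or if the image of $\GG$ in $\SG_4$ lies in $\DG_8$, then $(1:1:-1:-1)$ is an invariant point after renumbering. If the image lies in $\SG_3$, then $(1:1:1:-3)$ is invariant. Otherwise $p\neq2$ and the image contains $\AG_4$, so $G/D$ is trivial or contains $\VG_4$. The quotient of the plane by $\VG_4$ is the plane with coordinates $(u_1+u_j)^2$, $j=2,3,4$, and there $(1:1:1)$ is invariant. We conclude by Corollary \ref{point}.

\smallskip
For $g=\diag(1,1,\omega,\omega)$, the ratios $x_1:x_2$ and $x_3:x_4$ identify $\XX/\langle g\rangle$ birationally with $\Pro^1\times\Pro^1$. The equations $u_1+u_2=0$ and $u_3+u_4=0$ mark three points on each factor.

Let $D=\langle g\rangle$. Then $X/D$ is birational to a smooth quadric with a zero-cycle of degree $9$, which is $\ka$-rational by Springer's theorem. The elements of $G$ preserving both factors form the direct product of $D$ and a $2$-group. By Proposition \ref{two} we may assume this $2$-group trivial. Then either $G=D$, or $G/D$ is generated by an involution exchanging the factors. In the second case the quotient of the quadric is a form of $\Pro^2$ with a $\ka$-point.

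\smallskip
Let $|D|=9$. Up to renumbering, $D$ is the stabilizer in $\CG_3^3$ of $x_1/x_2$, of $x_1x_2x_3/x_4^3$, or of $x_1x_2/(x_3x_4)$. The second group has no element of class 3C. The first contains elements of class 3A. For it $\langle g\rangle$ is normal and $\GG$ preserves both factors of $\Pro^1\times\Pro^1$, so Lemma \ref{ruled} applies.

The third group has four elements of class 3C and four of class 3D. The monomial map given by the $y_i$ has degree $9$ and kernel $D$, and it transforms $\sum x_i^3=0$ into \eqref{nine}. The group $\GG$ preserves the partition $\{1,2\}\cup\{3,4\}$. So it permutes the $y_i$ up to scalars and preserves the given line. If $G\neq D$, then $G/D\subset\DG_8$ is a nontrivial $2$-group acting on a smooth cubic surface with a $\ka$-point, and Proposition \ref{two} applies.
\end{proof}

\begin{proposition}
\label{three}
If $G$ has a nontrivial normal $3$-subgroup and is not of type {\rm I} or {\rm II}, then $X/G$ is $\ka$-rational. Every group of type {\rm II} is as in Lemma \ref{fermat}.
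\end{proposition}

\begin{proof}
Suppose that a group $\CG_3^2$ has no element of class 3C, and has $a$ subgroups of class 3A. Its invariants in $K_X^\perp$ have rank $(6-6a)/9$, so $a=1$. Also, the cube of an element of order $9$ has trace $-3$ and so is of class 3A. This proves the second claim.

Let $N\neq1$ be a normal elementary abelian $3$-subgroup of $G$. If $|N|\geqslant9$, then by the above $N$ contains an element of class 3C or exactly one subgroup of class 3A. So Lemmas \ref{cyclic} and \ref{fermat} leave only the case where $|N|=3$ and the class is 3D.

Use Lemma \ref{normalform}. The elements of $G$ that permute the $x_i$ evenly form a group $N\times H$, where $H$ is normal and fixes each $x_i$. The group $H$ embeds in the stabilizer of $R$ in $\mathrm{GL}(U)$, which is $\SG_3\times\mu_3(\kka)$. If $3$ divides $|H|$, then $G$ has a normal elementary abelian subgroup of order at least $9$, and we are done. If $|H|=2$, use Proposition \ref{two}. If $H$ is trivial, then $|G/N|=2$, since $G$ is not of type I.

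For $p\neq3$, apply Proposition \ref{two} to the action of $G/N$ on the smooth cubic \eqref{dual}. For $p=3$, the generator of $G/N$ acts on \eqref{wild} and changes the sign of $\delta$. If it fixes $w$, then $\ka(X/G)=\ka(v,w)$. Otherwise, after a translation over $\ka$, it sends $w$ to $-w$. Then $R(1,w)=aw^2+b$, so $\kka(X)^G=\kka(v,\delta/w)$. The group $\Gamma$ fixes $v$ and changes $\delta/w$ at most by sign, so $X/G$ is $\ka$-rational.
\end{proof}

\begin{lemma}
\label{simple}
If $G\neq1$ has no nontrivial solvable normal subgroup, then $X/G$ is $\ka$-rational.
\end{lemma}

\begin{proof}
By Burnside's theorem $5$ divides $|G|$. So $p\neq5$, and $\XX$ is the surface of Theorem \ref{classes}. If $p\ne2$, then $G$ is $\AG_5$ or $\SG_5$.

For $p=2$, the nonsolvable maximal subgroups of $\mathrm{PSU}_4(2)$ are $\SG_6$ and the stabilizer $\CG_2^4\rtimes\AG_5$ of a line \cite{ATLAS}. In the latter all complements are conjugate, since $\CG_2^4$ is a projective $\F_2[\AG_5]$-module. Case (c) below shows that a complement extends to an $\SG_5$, so it lies in a conjugate of $\SG_6$. Hence, up to conjugacy, $G$ is $\mathrm{PSU}_4(2)$, $\SG_6$, $\AG_6$, one of two groups $\SG_5$ or one of two groups $\AG_5$. The groups in (a) and (c) below account for both classes, since $\AG_5$ is irreducible on $V$ in (a) and reducible in (c). Elements of order $5$ are self-centralizing, so each $\AG_n$ and $\SG_n$ here has normalizer $\SG_n$.

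In each case we choose a model $X_0$ of $\XX$ over the prime field, for which $G$ is Galois-invariant. The Galois actions coming from $X$ and $X_0$ differ by elements of the normalizer $S$ of $G$ in $\Aut(\XX)$. So $\ka(X/S)=\ka(X_0/S)$. If $[S:G]=2$, then $\ka(X/G)$ is a twist of the quadratic extension $\ka(X_0/G)$ of this field by a quadratic character of $\Gamma$.

\smallskip
(a) \emph{The standard $\SG_5$ and $\AG_5$.} Let $X_0$ be the surface $e_1=e_3=0$ in $\Pro^4$. Then $\ka(X_0/\SG_5)=\ka(b,\epsilon)$, where $b=e_4/e_2^2$ and $\epsilon=e_5^2/e_2^5$. The discriminant of the quintic with roots $x_i$, divided by $e_2^{10}$, is
$$
D=3125\epsilon^2+(108-900b+2000b^2)\epsilon+16b^3(1-4b)^2.
$$
For $p\neq2$ the surface $X/\AG_5$ is birational to $d\delta^2=D$ for some $d\in\ka^*$. One has
$$
12500D=(6250\epsilon+108-900b+2000b^2)^2-16(9-20b)^3(1-5b)^2.
$$
After division by $(9-20b)^2(1-5b)^2$ the equation becomes $\epsilon'^2-12500d\,\delta'^2=16(9-20b)$. This is linear in $b$, so the surface is $\ka$-rational.

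Let $p=2$. Over $\Z$ write $D=\epsilon^2(1+4\beta)$, so that the discriminant cover is $\eta^2+\eta=\beta$. Modulo $2$ one has $\beta=1+(1+b)/\epsilon$. Every twist $\eta^2+\eta=d+(1+b)/\epsilon$, $d\in\ka$, is again linear in $b$.

\smallskip
(b) \emph{The groups $\SG_6$ and $\AG_6$, $p=2$.} Setting $x_6=0$ identifies the space $e_1=0$ of (a) with $\{\sum_{i=1}^6 x_i=0\}/\langle(1,\dots,1)\rangle$, and $X_0$ with $\sum x_i^3=0$. Thus $\SG_6$ acts on $X_0$. On $X_0$ one has
$$
f(T)=\prod_{i=1}^6(T+x_i)=T^6+e_2T^4+e_4T^2+e_5T+e_6.
$$
The quantities $e_5$, $a=e_4+e_2^2$ and $c=f(\sqrt{e_2})^2$ are unchanged by translations of $T$, so they are $\SG_6$-invariants. For $x_6=0$ one has $c=e_2^2(a+e_2^2)^2+e_2e_5^2$. So $e_2$ has degree $6=[\SG_6:\SG_5]$ over $\ka(a,e_5,c)$. Therefore
$$
\ka(X_0/\SG_6)=\ka\big(a^5/e_5^4,\ a^2c/e_5^4\big).
$$
With $\theta=ae_2e_4/e_5^2$ one checks that $a^2c/e_5^4=\theta^2+\theta+(1+b)/\epsilon$. By (a), the equation $\eta^2+\eta=a^2c/e_5^4$ has a root in $\kka(X)$, and hence defines $\kka(X)^{\AG_6}$. Every twist of this extension is generated by $\eta$ and $a^5/e_5^4$.

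\smallskip
(c) \emph{The other $\SG_5$ and $\AG_5$, $p=2$.} Let $v,w\in\A^2$. Write $[\ ,\ ]$ for the determinant, and $v^{(n)}$ for the entrywise power. Put
$$
A=[v^{(2)},w],\qquad B=[w^{(2)},v],\qquad a=[v,v^{(4)}],\qquad b=[w,w^{(4)}].
$$
Let $X_0$ be the smooth cubic $A=B$. The group $\AG_5=\mathrm{SL}_2(\F_4)$ acts by $(v,w)\mapsto(gv,g^{(2)}w)$ and preserves the line $v=0$. Together with the exchange of $v$ and $w$ it generates $\SG_5$.

The Jacobian of $(A,B,a,b)$ is $A^2B^2$. Suppose that $(v,w)$ and $(v',w')$ give the same values, with $AB\neq0$. Let $g,h\in\mathrm{SL}_2$ send the bases $(v,w^{(2)})$ and $(w,v^{(2)})$ to the corresponding primed bases. The coordinates of $v^{(4)}$ in the first basis are $A^2/B$ and $a/B$, so $gv^{(4)}=v'^{(4)}$. Thus $g$ and $h^{(2)}$ agree on the basis $(v^{(4)},w^{(2)})$. By symmetry $h=g^{(2)}$, so $g\in\mathrm{SL}_2(\F_4)$. Hence $A,B,a,b$ give an open embedding of $\{AB\ne0\}/\AG_5$ in $\A^4$, and $\kka(X)^{\AG_5}=\kka(a/b,A^5/a^3)$. The group $\GG$ acts on these generators only through the exchange of $a$ and $b$. The point $a/b=1$ and the section $A^5/a^3=0$ are invariant, so Lemma \ref{ruled} applies.

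\smallskip
(d) \emph{The group $\mathrm{PSU}_4(2)$, $p=2$} (cf. \cite{CK92}). Put $h_i=\sum_jx_j^{2\cdot4^i+1}$ for $0\leqslant i\leqslant3$, and let $X_0$ be $h_0=0$. If $x$ lies on no $\F_4$-rational hyperplane, then the vectors $x^{(4^i)}$ form a basis, and so do the vectors $x^{(2\cdot4^i)}$. The second basis is the Jacobian matrix of the $h_i$. The scalar products between the two bases are powers of the $h_i$. So if $x$ and $x'$ are two such vectors with the same $h_i$, the matrix $g$ sending each $x^{(4^i)}$ to $x'^{(4^i)}$ satisfies $g^{\mathsf T}g^{(2)}=1$. That is, $g\in\mathrm{GU}_4(2)$. As in (c), the field $\ka(X_0/G)$ is the degree zero part of $\ka(h_1,h_2,h_3)$, which is $\ka$-rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{simple} we may assume that $G$ has a nontrivial solvable normal subgroup. Then it has a nontrivial normal $q$-subgroup, where $q$ is $2$, $3$ or $5$. These cases are covered by Proposition \ref{two}, Proposition \ref{three} and Lemma \ref{cyclic} respectively. The statement on type III is part of Lemma \ref{V4odd}.
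\end{proof}

\section{Rationality conditions}

In this section $G$ is of type I or II. For $G=\langle(123)(456)\rangle$ the lattice $\Lambda$ has the basis $L-E_1-E_2-E_3$, $L-E_4-E_5-E_6$, where $L$ is the pullback of a line. So $\Lambda\cong A_2$. A group of type II contains an element of class 3D, and its invariants in $K_X^\perp$ have rank $(6+4\cdot3)/9=2$. So its lattice $\Lambda$ is the same.

\begin{lemma}
\label{hexagon}
Let $Y\to\Pro^1_{\ka}$ be one of the following conic bundles, with three marked singular geometric fibres:
\begin{itemize}
\item the projection of a smooth cubic surface from a $\ka$-line $\ell$, with a $\Gamma$-invariant triple of singular fibres;
\item for $p\neq2$, a Ch\^atelet surface $\xi^2-a\eta^2=g(u)$, where $g$ is a separable cubic, with the fibres over the roots of $g$.
\end{itemize}
Assume that there is a $\Gamma$-equivariant bijection between $\Sigma$ and the six components of the marked fibres, under which the components of one fibre correspond to opposite vectors. Then statements {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem \ref{crit} hold for $Y$.
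\end{lemma}

\begin{proof}
In both cases $Y(\ka)\neq\varnothing$. Let $F$ be the class of a fibre, and let $A_1$, $A_2$, $A_3$ be components of the three marked fibres.

Suppose that $\sigma\in\Gamma$ acts on $\Lambda$ as $-1$. Then $\sigma A_i=F-A_i$, so $\sigma$ changes the sign of $A_1-A_2$. If $A_1-A_2=D-\sigma D$, then $A_i\cdot(A_1-A_2)=D\cdot(2A_i-F)$. For $i=1$ this says that $D\cdot F$ is odd, and for $i=3$ that it is even. So $A_1-A_2$ gives a nonzero class in $H^1(\langle\sigma\rangle,\Pic(\YY))$, and (a) follows from Lemma \ref{brauer}.

Now let $-1\notin\Delta$. Then either $\Delta$ preserves an inscribed equilateral triangle or an edge of the hexagon, or $\Delta\cong\SG_3$ is simply transitive on $\Sigma$.

Let $Y$ be a cubic surface. In the intransitive case we can contract three or two disjoint lines, and $Y$ is $\ka$-rational by Theorem \ref{facts}(1). Consider the transitive case. The stabilizer $W(D_5)$ of $\ell$ acts on the ten components of singular fibres by even permutations. An involution of $\Delta$ is odd on the six marked components, so its lifts to $\Gamma$ are odd on the other four. Hence one cannot choose a component in each unmarked fibre $\Gamma$-invariantly. A relatively minimal model therefore has at least four singular fibres, and $Y$ is not $\ka$-rational by Theorem \ref{facts}(3).

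On the other hand, a group of prime power order is not transitive on $\Sigma$. By (b) and Lemma \ref{brauer}, condition \eqref{H1} holds for all $H$ of prime power order, and hence for all $H$. The field $\ka$ is infinite because $\Delta$ is not abelian, and $Y$ is $\ka$-unirational. Contracting $\ell$ and using Lemma \ref{quartic}, we see that $Y$ is stably $\ka$-rational.

Let $Y$ be a Ch\^atelet surface. The condition $-1\notin\Delta$ says that no element of $\Gamma$ fixes the roots of $g$ and moves $\sqrt a$. So $\sqrt a$ lies in the splitting field of $g$. In the intransitive case, either $a$ is a square or $g$ is a linear factor times a norm from $\ka(\sqrt a)[u]$. Then $Y$ is $\ka$-rational. In the transitive case, $g$ is irreducible and $a$ is a nonsquare equal to the discriminant of $g$ up to squares. Such a surface is stably $\ka$-rational and not $\ka$-rational by \cite[Th\'eor\`eme 1]{BCSS85}.
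\end{proof}

\begin{lemma}
\label{typeII}
Theorem \ref{crit} holds for type {\rm II}.
\end{lemma}

\begin{proof}
The surface $Y\approx X/G$ given by \eqref{nine} contains a $\ka$-line, so it is $\ka$-unirational. The plane $y_3+y_4=-w(y_1+y_2)$ through this line cuts out the conic $y_1y_2=wy_3y_4$. The singular fibres lie over the invariant pair $w=0,\infty$ and over $w^3=1$. For $w^3=1$ the components are $(y_3,y_4)=-w(y_1,y_2)$ and $(y_3,y_4)=-w(y_2,y_1)$. The first is the image of
$$
x_3^3=-x_1^3,\qquad x_4^3=-x_2^3,\qquad x_3x_4=w^2x_1x_2,
$$
which is a $G$-orbit $C$ of three disjoint lines. The second is obtained by exchanging $x_1$ and $x_2$.

The class $C+K_X$ lies in $\Lambda$ and has square $-6$. Distinct triples of disjoint lines have distinct classes, so we get all of $\Sigma$. The two triples with the same $w$ together form a quadric section, so they give opposite vectors. Now apply Lemma \ref{hexagon}.
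\end{proof}

For type I we use twisted cubics instead. If $C\subset\XX$ is a twisted cubic preserved by $G$, then $C^2=1$, and $C+K_X$ is a vector of square $-2$ in $\Lambda$.

\begin{lemma}
\label{typeItame}
Statements {\rm(1)} and {\rm(2)} of Theorem \ref{crit} hold for type {\rm I} if $p\neq3$.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{formula}. Let $Y\approx X/G$ be the smooth cubic \eqref{dual}. The group $G$ has three fixed points on $\XX$, given by $z=t=P=0$.

(1) Let $n$ be a linear factor of $P$ over $\ka$, and project $Y$ from the line $Z_3=n=0$. Two singular fibres lie in the planes $Z_3=0$ and $n=0$. Each of the other three lies in a plane $Z_3=y_3$, where $y_3\in\kka^{\,*}n$, and is given there by
$$
0=Z_1^2-(3m-y_3)Z_1+P/y_3=(Z_1-y_1)(Z_1-y_2)
$$
for some $y_1,y_2\in U$. The component $(Z_1,Z_2)=(y_1,y_2)$ is the image of the twisted cubic
$$
z^2=y_1t,\qquad t^2=y_2z,\qquad zt=y_1y_2.
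$$
All six twisted cubics pass through the two points $z=t=P/n=0$. Since $C^2=1$, their classes are distinct. The two cubics coming from one fibre form the section by the quadric $zt=y_1y_2$, so they give opposite vectors. Lemma \ref{hexagon} applies.

(2) Now $P$ is irreducible. The curves $z=0$ and $t=0$ on $\XX$ are irreducible plane sections, and the quotient of their complement is $\YY\setminus\{Z_1Z_2=0\}$. So there is an isomorphism of $\Gamma$-modules
$$
\Pic(\YY)\otimes\Q\cong\Pi\oplus(\Lambda\otimes\Q),
$$
where $\Pi$ is spanned by the six lines in $Z_1Z_2=0$ and contains $K_Y$.

The three lines in the plane $Z_3=0$ are permuted transitively by $\Gamma$, and every other line meets exactly one of them. So each $\Gamma$-orbit of lines has length divisible by $3$. In particular $Y$ has no $\ka$-line, and hence no conic bundle structure. If $\Lambda^\Delta\neq0$, then $Y$ has Picard number greater than $1$. So some orbit can be contracted, and $Y$ is $\ka$-rational by Theorem \ref{facts}(1). Here we use the $\ka$-point $x=y=Z_3=0$.

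Let $\Lambda^\Delta=0$. If $-1\in\Delta$, adjoin a root of $P$ to $\ka$. This replaces $\Delta$ by a subgroup of index $1$ or $3$, which still contains $-1$. By (1) the surface $Y$ is not retract rational over the larger field, and hence not over $\ka$.

If $-1\notin\Delta$, then $3$ divides $|\Delta|$. A Sylow $3$-subgroup of the image of $\Gamma$ in $\Aut\Pic(\YY)$ acts nontrivially both on $\Lambda$ and on the roots of $P$. A group is not a union of two proper subgroups, so a single element $\sigma$ of it acts nontrivially on both. This element has order $3$, and its invariants in $\Pic(\YY)$ are the multiples of $K_Y$. Therefore
$$
H^1\big(\langle\sigma\rangle,\Pic(\YY)\big)=K_Y^\perp/(1-\sigma)\Pic(\YY).
$$
The lattice $(1-\sigma)K_Y^\perp$ has index $27$ in $K_Y^\perp$, and index at most $3$ in $(1-\sigma)\Pic(\YY)$. So this group is nonzero, and Lemma \ref{brauer} applies.
\end{proof}

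\begin{lemma}
\label{typeIwild}
Statements {\rm(1)} and {\rm(2)} of Theorem \ref{crit} hold for type {\rm I} if $p=3$.
\end{lemma}

\begin{proof}
Take $m=x$ in \eqref{CS}. Write $R(1,w)=cw^3+c'w^2+\cdots$, and put $\gamma=c^{1/3}\in\kalg$. The only geometric fixed point of $G$ is $x_1=x_2=x_3=\gamma y$, $m=0$. Smoothness at this point means that $a=\gamma^2-c'\ne0$. Put $u=v+\gamma w$ in \eqref{wild} and complete the square in $w$. Over $\ka(\gamma)$ we obtain
\begin{equation}
\label{chatelet}
\delta^2-a\eta^2=g(u),\qquad\deg g=3.
\end{equation}
This surface is a quotient of a smooth surface by a free action, so $g$ is separable.

(1) Here $\gamma\in\ka$. Since $\Gamma$ acts on $\delta$ by a sign, $X/G$ is birational to a Ch\^atelet surface. The fibre over a root $\theta$ of $g$ is the image of the section of $\XX$ by the quadric $e_2(x_1,x_2,x_3)+\gamma ym=\theta m^2$. This quadric has rank at least $3$, and the section meets the plane $m=0$ only at the fixed point. The section is the union of two reduced curves, which are preserved by $G$ and exchanged by a transposition of the $x_i$. So each has degree $3$. Neither is planar, since the quadric is irreducible. Neither is a $G$-orbit of lines, since such lines would pass through the fixed point and hence be coplanar. So they are twisted cubics, and they give opposite vectors of $\Sigma$.

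Suppose that two of the six cubics have the same class. This class defines a $G$-equivariant birational morphism $\XX\to\Pro^2_{\kka}$, and $G$ preserves two lines in the plane. A unipotent transformation with two invariant lines has a line of fixed points. This is impossible, since $G$ has only one fixed point on $X$. So Lemma \ref{hexagon} applies.

(2) Here $\gamma\notin\kka$. Let $Y$ be the closure of \eqref{wild} in the space with coordinates $(\delta:v:w:s)$, and let $H$ be its hyperplane class. The point $o=(1:0:0:0)$ is a smooth $\ka$-point. The section $s=0$ is the curve $v^3+cw^3=0$, which over $\kka$ is integral and is regular outside $o$. So $Y$ is regular.

By \eqref{chatelet}, over $\kalg$ the surface $Y$ is a cubic with two singular points, both of type $A_2$, and the section $s=0$ is a triple line $3M$. The Picard scheme is \'etale, so $\Pic(\YY)=\Pic(Y\otimes\kalg)$. The orthogonal complement $\Lambda_Y$ of $H$ in this group is the complement of $2A_2$ in $E_6$, so $\Lambda_Y\cong A_2$. Since $H\sim3M$, all Cartier divisors have degree divisible by $3$. Thus $\Pic(\YY)=\Z H\oplus\Lambda_Y$. Removing the irreducible sections $s=0$ from $\YY$ and $m=0$ from $\XX$ shows that $\Lambda_Y\otimes\Q\cong\Lambda\otimes\Q$ as $\Gamma$-modules.

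If $\Lambda^\Delta=0$, then $\Delta$ contains a rotation $\sigma$ of order $2$ or $3$. Then $H^1(\langle\sigma\rangle,\Pic(\YY))=\Lambda_Y/(1-\sigma)\Lambda_Y\neq0$, and Lemma \ref{brauer} applies.

Let $\Lambda^\Delta\neq0$. For a root $\beta\in\Lambda_Y$ put $L_\beta=H+\beta$. On the minimal resolution over $\kalg$ this class is nef, because $|\beta\cdot E|\leqslant1$ for every $(-1)$-curve $E$. Since $L_\beta^2=1$ and $L_\beta\cdot H=3$, it defines a birational morphism to the plane. The only line through $o$ is $M$, and $L_\beta\cdot M=1$. So this morphism is an isomorphism near $o$.

The group $\Gamma$ acts on $\Lambda_Y$ trivially or through one reflection. If it fixes a root $\beta$, then $L_\beta$ shows that $Y$ is $\ka$-rational. Otherwise it exchanges two adjacent roots $\beta$ and $\beta'$, and $L_\beta\cdot L_{\beta'}=2$. The pencils of curves through $o$ in $|L_\beta|$ and $|L_{\beta'}|$ become free on the blowup of $o$, and have intersection number $1$ there. They map $Y$ birationally to a form of $\Pro^1\times\Pro^1$. This form has a $\ka$-point, so it is $\ka$-rational.
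\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Lemmas \ref{typeII}, \ref{typeItame} and \ref{typeIwild}, only unirationality for type I remains. In \eqref{CS} the group $\Gamma$ permutes the $x_i$ by a homomorphism $\Gamma\to\SG_3$. Compose it with the projection $\SG_3\to\langle(12)\rangle$. This changes neither the group $\GG$ of automorphisms of $\kka(X)$ nor its fixed field. The new form of $X$ has the $\ka$-point $x=y=x_3=0$, so it is $\ka$-unirational by Theorem \ref{facts}(2). It dominates $X/G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first claim is immediate from Theorems \ref{main} and \ref{crit}. Let $G\subset\Aut_{\ka}(X)$. For type III the axes of the involutions are defined over $\ka$, so $X(\ka)\neq\varnothing$. For type II the group $\Gamma$ commutes with $\diag(1,\omega,1,\omega)\in G$. So it preserves the set of nine lines $x_1^3+x_3^3=0$. In the proof of Lemma \ref{typeII} these lines give one component of each marked fibre. Hence $-1\notin\Delta$, and $\Delta$ is not transitive on $\Sigma$.
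\end{proof}

\section{Examples}

In this section $\ka=\Q$. We show that none of the three types can be removed from Theorem \ref{main}.

\begin{example}
Let $R$ be a binary cubic form with discriminant $d\neq0$, and let $X$ be the surface
$$
f(x_1,x_2)=R(x,y),\qquad f=x_1x_2(x_1+x_2).
$$
Let $G_1$ and $G'$ be the stabilizers of $f$ and $R$ in $\mathrm{SL}_2(\kka)$. The group $G_1$ is generated by $(x_1,x_2)\mapsto(x_2,-x_1-x_2)$ and is of type I. Its fixed points correspond to the roots of $R$. The group $G_2=G_1\times G'$ is of type II.

The $18$ lines not contained in $f=R=0$ are the graphs of the matrices $M$ with $f\circ M=R$. They form six $G_1$-orbits of disjoint lines, which give the vectors of square $-6$ in $\Lambda$. An orbit is determined by $\det M$, and $(\det M)^6=d$. The stabilizer of $f$ in $\mathrm{GL}_2(\kka)$ acts on the orbits simply transitively through $\mu_6$, and hence by rotations of $\Lambda$. So $\Delta$ is the Galois group of $T^6-d$, acting on the regular hexagon of its complex roots. The vertices of this hexagon form $\Sigma$ for $G_2$, and its edges correspond to $\Sigma$ for $G_1$.

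Theorem \ref{crit} gives the following table. Here R means rational, S means stably rational but not rational, and N means not retract rational.
\begin{center}
\begin{tabular}{|c|c|l|c|c|}
\hline
$R(x,y)$ & $d$ & $\Delta$ & $X/G_1$ & $X/G_2$\\
\hline
$2xy(x+y)$ & $16$ & $\SG_3$, transitive on edges & S & R\\
$2(x^3+y^3)$ & $-432$ & $\SG_3$, transitive on vertices & R & S\\
$x^3+2y^3$ & $-108$ & $\SG_3$, transitive on vertices & N & S\\
$x(x^2-2y^2)$ & $32$ & $\DG_{12}$ & N & N\\
\hline
\end{tabular}
\end{center}
In the first row $X$ is $\Q$-rational, since it contains the skew lines $x_1=x=0$ and $x_2=y=0$. The second and third rows show that the condition on fixed points cannot be omitted.
\end{example}

\begin{example}
Let $E=\Q(\theta)$, where $\theta^3=\theta+1$. Consider the smooth cubic surface
$$
\mathrm N_{E/\Q}(\xi)+2t\operatorname{Tr}_{E/\Q}(\xi^2)+2t^3=0,\qquad \xi\in E.
$$
Changing the signs of two conjugates of $\xi$ gives a group $G$ of type III. The prime $2$ is inert in $E$. So in any $2$-adic integral solution first $\xi$, and then $t$, is divisible by $2$. Hence $X(\Q)=\varnothing$, and by Theorem \ref{main} the quotient $X/G$ has no smooth $\Q$-points.
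\end{example}

\end{document}
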